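\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathbb K}
\newcommand{\db}{\bar\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Wind}{\operatorname{Wind}}

\begin{document}

\title{A Toeplitz index and the Neumann--Dirichlet comparison\\ on non-positively curved surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
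\maketitle

\begin{abstract}
We compare the Neumann eigenvalues $\mu_k$ and the Dirichlet eigenvalues $\lambda_k$ of a simply connected surface with boundary. Payne's inequality $\mu_3<\lambda_1$ is well understood in the plane. On curved surfaces it has required a frame whose rotation is controlled pointwise by the curvature, and such frames need not exist on a Cartan--Hadamard surface. We show that non-positive curvature alone suffices. More precisely, if the Gaussian curvature is at most $-\kappa\leq0$, then $\mu_3<\lambda_1^2/(\lambda_1+\kappa)$. The frame is replaced by a holomorphic one-form in the kernel of a Toeplitz operator built from the Dirichlet ground state. Its existence is forced by a winding number on the boundary. The same construction gives $\mu_{k+2}\leq\lambda_k$ whenever a $k$-th Dirichlet eigenfunction has $k$ simply connected nodal domains.
\end{abstract}

\tableofcontents

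\section{Introduction}

The Dirichlet and Neumann Laplacians are two self-adjoint extensions of one symmetric operator. A classical question is by how many places the spectrum moves when one passes from one to the other. For a bounded Lipschitz domain $\Omega$ in a Riemannian manifold, write
$$0<\lambda_1<\lambda_2\leq\dots,\qquad 0=\mu_1<\mu_2\leq\dots$$
for the Dirichlet and Neumann eigenvalues, repeated according to multiplicity. The min-max principle always gives $\mu_k\leq\lambda_k$. Whether the index can be shifted depends on the geometry.

We first recall the Euclidean situation. Payne \cite{Payne} proved $\mu_{k+2}<\lambda_k$ for smooth convex planar domains, and Levine and Weinberger \cite{LW} treated convex domains in higher dimensions. A shift by one holds for all domains, by work of Friedlander \cite{Fri} and Filonov \cite{Fil}. Rohleder \cite{Roh,Roh26} showed that in Payne's theorem convexity can be replaced by simple connectivity. For $k=1$, Tang and Zhang \cite{TZ} have removed this assumption too. It is the case $k=1$ that concerns us here.

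\begin{definition}
A domain in a Riemannian surface satisfies Payne's relation if
$$\mu_3<\lambda_1 .$$
\end{definition}

The planar proofs use plane waves or parallel vector fields, and positive curvature can destroy even the shift by one \cite{Maz}. It is therefore natural to assume that the Gaussian curvature $K$ is non-positive. For simply connected domains the weaker inequality $\mu_2<\lambda_1$ is then known. It goes back to Bandle \cite{Ban} and enters the recent proof of the hot spots property on such surfaces \cite{HS}. Related inequalities for special classes of densities can be found in \cite{Sch}.

The closest earlier work is that of Hua, M\"unch and Zhang \cite{HMZ}. They prove $\mu_3\leq\lambda_1$ for simply connected domains under an additional curvature condition. In essence, their condition provides a unit vector field $e$ with
\begin{equation}\label{eq:frame}
|\nabla e|^2\leq -K .
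\end{equation}
This covers the hyperbolic plane, certain warped products, and pieces of the catenoid and the helicoid. They leave open the case of a general Cartan--Hadamard surface, that is, a complete simply connected surface with $K\leq0$, and ask whether a Busemann function always satisfies their condition. A field as in \eqref{eq:frame} need not exist (Section~\ref{ssec:bump}). Our main result is that the eigenvalue inequality holds regardless. It is proved as Theorem~\ref{th:main} below.

\begin{theorem}\label{th:intro1}
Let $\Omega$ be a relatively compact simply connected Lipschitz domain with non-empty boundary in a smooth Riemannian surface. If $K\leq-\kappa$ on $\Omega$ for a constant $\kappa\geq0$, then
$$\mu_3<\frac{\lambda_1^2}{\lambda_1+\kappa}.$$
In particular, Payne's relation holds for every bounded simply connected Lipschitz domain in every Cartan--Hadamard surface.
\end{theorem}

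For $\kappa>0$ this improves on \cite{HMZ} even in the hyperbolic plane.

The proof compares two extensions of the Hodge Laplacian on one-forms.
\begin{enumerate}
\item With absolute boundary conditions, its spectrum consists of the Dirichlet eigenvalues and the non-zero Neumann eigenvalues. The use of this fact to compare the two sequences is due to Rohleder \cite{Roh}; see \cite{HMZ,FGM} for the formulation with differential forms.
\item With the condition that the whole one-form vanishes on the boundary, the operator commutes with the Hodge star. Its lowest eigenvalue $\nu(\Omega)$ therefore has real multiplicity at least two.
\end{enumerate}
In the plane $\nu(\Omega)=\lambda_1$, and this multiplicity accounts for the shift by two. On a curved surface the difficulty is to bound $\nu(\Omega)$ from above. The following estimate, proved as Theorem~\ref{th:oneforms}, is the core of the paper.

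\begin{theorem}\label{th:intro2}
Under the assumptions of Theorem~\ref{th:intro1} one has $\nu(\Omega)\leq\lambda_1^2/(\lambda_1+\kappa)$.
\end{theorem}

In physical terms, the curvature acts on one-forms as a magnetic field of fixed sign, and Theorem~\ref{th:intro2} is a paramagnetic inequality. Such inequalities fail for general fields and potentials \cite{AS}. As in the construction of Aharonov and Casher \cite{AC}, our trial form contains a holomorphic factor: it is $\phi\,h\,dz$, where $\phi$ is the Dirichlet ground state. We choose $h$ in the kernel of a Toeplitz operator. On the boundary, its symbol is a positive multiple of $\partial\phi$, which has winding number $-1$. The operator thus has index one. Membership in its kernel is precisely the orthogonality condition in H\"ormander's estimate for $\db$ \cite{Hor}, and that estimate gives the required bound.

The construction can also be applied to each piece of a partition. This leads to the following statement on higher eigenvalues, proved as Corollary~\ref{cor:nodal}.

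\begin{theorem}\label{th:intro3}
Let $\Omega$ be as in Theorem~\ref{th:intro1}. If an eigenfunction for $\lambda_k$ has $k$ simply connected nodal domains, then $\mu_{k+2}\leq\lambda_k$.
\end{theorem}

We do not prove $\mu_{k+2}\leq\lambda_k$ for all $k$, and we do not treat domains with holes. The examples in Section~\ref{sec:examples} show why the method stops there.

\section{Scalar Laplacians and one-forms}

\subsection{The quadratic forms}

A domain as in Theorem~\ref{th:intro1} has a simply connected non-compact neighbourhood, and uniformization provides a conformal coordinate $z=x+iy$ on it. We may therefore work in the following setting.

\begin{definition}
A Riemannian disc is a bounded simply connected Lipschitz domain $\Omega\subset\C$ with a metric $\rho\,|dz|^2$, where $\rho$ is smooth and positive on a neighbourhood of $\overline\Omega$.
\end{definition}

From now on $\nabla$, $\Delta$, $\dv$ and $\curl$ are Euclidean, and integrals refer to Lebesgue measure unless another measure is displayed. With $\partial=\frac12(\partial_x-i\partial_y)$ and $\db=\frac12(\partial_x+i\partial_y)$, the curvature is determined by
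\begin{equation}\label{eq:curv}
\partial\db\log\rho=-\tfrac12\rho K .
\end{equation}
Let $L_N$ and $L_D$ be the self-adjoint operators in the real Hilbert space $L^2(\Omega,\rho)$ associated with the form $\int|\nabla u|^2$ on $H^1(\Omega)$ and $H^1_0(\Omega)$ respectively. Their eigenvalues are $\mu_k$ and $\lambda_k$. We write $\langle\cdot,\cdot\rangle_\rho$ for the inner product and $\lambda_1(U)$ for the first Dirichlet eigenvalue of an open set $U\subset\Omega$.

We identify a real one-form $v_1dx+v_2dy=\operatorname{Re}(X\,dz)$ with the field $v=(v_1,v_2)$ and with the function $X=v_1-iv_2$. Then $2\db X=\dv v-i\curl v$. The squared norm of the form is $\|X\|^2=\int|X|^2$, and its Hodge energy is
\begin{equation}\label{eq:energy}
E(X)=4\int\rho^{-1}|\db X|^2=\int\rho^{-1}\big((\dv v)^2+(\curl v)^2\big).
\end{equation}

\begin{definition}
For a non-empty open set $U\subset\Omega$ we put
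$$\nu(U)=\inf\big\{E(X)/\|X\|^2:\ 0\neq X\in H^1_0(U;\C)\big\}.$$
\end{definition}

\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}
\item[(i)] The infimum is attained, and $\nu(U)\leq\nu(U')$ if $U'\subset U$.
\item[(ii)] Let $F$ be a conformal map from a neighbourhood of the closed unit disc $\overline\D$ into $\Omega$. Then $\nu$ and $\lambda_1$ take the same values on $(F(\D),\rho)$ and on $(\D,(\rho\circ F)|F'|^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $H^1_0$ one has $4\int|\db X|^2=\int|\nabla X|^2$. Since $\rho$ is bounded above and below, $E$ is equivalent to the Dirichlet integral, and Rellich's theorem provides a minimizer. Monotonicity follows from extension by zero. For (ii) use the substitutions $u\mapsto u\circ F$ and $X\mapsto(X\circ F)F'$, noting that $\db\big((X\circ F)F'\big)=\big((\db X)\circ F\big)|F'|^2$.
\end{proof}

\subsection{Splitting the energy}

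We now recall the Hodge decomposition behind Rohleder's argument, in a form that needs no boundary regularity of eigenfunctions. For $\tau>0$ and $\bullet\in\{N,D\}$ set
$$q^\tau_\bullet(u)=\langle L_\bullet u,(L_\bullet-\tau)u\rangle_\rho,\qquad u\in\Dom(L_\bullet),$$
and let $\nabla^\perp=(-\partial_y,\partial_x)$.

\begin{proposition}\label{prop:split}
Let $\Omega$ be a Riemannian disc. There are real-linear maps $X\mapsto f_X\in\Dom(L_N)$ and $X\mapsto\psi_X\in\Dom(L_D)$ on $H^1_0(\Omega;\C)$ such that $\langle1,f_X\rangle_\rho=0$, $v=\nabla f_X+\nabla^\perp\psi_X$ and
\begin{equation}\label{eq:split}
E(X)-\tau\|X\|^2=q_N^\tau(f_X)+q_D^\tau(\psi_X).
\end{equation}
They have the following properties.
\begin{enumerate}
\item[(i)] $\langle 1,L_D\psi_X\rangle_\rho=0$.
\item[(ii)] If $\psi_X=0$, then $f_{iX}=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The subspaces $\nabla H^1(\Omega)$ and $\nabla^\perp H^1_0(\Omega)$ of $L^2(\Omega;\R^2)$ are closed and mutually orthogonal. A field orthogonal to the second one is curl-free. As $\Omega$ is simply connected and Lipschitz, such a field lies in the first one \cite[Ch.~I, \S2]{GR}. Hence $v=\nabla f+\nabla^\perp\psi$ with unique $\psi\in H^1_0$ and $f\in H^1$ satisfying $\langle 1,f\rangle_\rho=0$.

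Since $v\in H^1_0$, integration by parts produces no boundary terms:
\begin{align*}
\int\nabla f\cdot\nabla\eta&=\int v\cdot\nabla\eta=-\int\eta\dv v, &&\eta\in H^1(\Omega),\\
\int\nabla\psi\cdot\nabla\eta&=\int v\cdot\nabla^\perp\eta=-\int\eta\curl v, &&\eta\in H^1_0(\Omega).
\end{align*}
Thus $f\in\Dom(L_N)$ and $\psi\in\Dom(L_D)$, with
\begin{equation}\label{eq:LfLpsi}
L_Nf=-\rho^{-1}\dv v,\qquad L_D\psi=-\rho^{-1}\curl v .
\end{equation}
By \eqref{eq:energy} we get $E(X)=\|L_Nf\|_\rho^2+\|L_D\psi\|_\rho^2$. By orthogonality, $\|X\|^2=\langle L_Nf,f\rangle_\rho+\langle L_D\psi,\psi\rangle_\rho$. This proves \eqref{eq:split}.

Property (i) is the identity $\int\curl v=0$. For (ii), note that $iX$ corresponds to the field $(v_2,-v_1)$, whose divergence is $\curl v$. If $\psi_X=0$, then \eqref{eq:LfLpsi} gives $L_Nf_{iX}=0$. So $f_{iX}$ is a constant of mean zero.
\end{proof}

\begin{lemma}\label{lem:count}
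Let $\mathcal F\subset\Dom(L_N)$ be an $n$-dimensional subspace orthogonal to the constants. If $q_N^\tau\leq0$ on $\mathcal F$, then $\mu_{n+1}\leq\tau$. If $q^\tau_N$ is negative definite on $\mathcal F$, then $\mu_{n+1}<\tau$.
\end{lemma}

\begin{proof}
Some non-zero $f\in\mathcal F$ is orthogonal to the first $n$ Neumann eigenfunctions, the first of which is constant. In terms of its eigenfunction coefficients, $q_N^\tau(f)=\sum_{j>n}\mu_j(\mu_j-\tau)f_j^2$. This is positive if $\mu_{n+1}>\tau$ and non-negative if $\mu_{n+1}\geq\tau$.
\end{proof}

\section{The index argument}

\subsection{Toeplitz operators between Bergman spaces}

Let $dm=\pi^{-1}dx\,dy$. For $s\in\{0,2\}$ let $A_s$ be the Hilbert space of holomorphic functions in $L^2(\D,(1-|z|^2)^s\,dm)$. Complex inner products are linear in the second argument.

\begin{definition}
For $a\in C(\overline\D)$, the operator $T_a:A_0\to A_2$ is defined by
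$$\langle g,T_ah\rangle_{A_2}=\int_\D\bar g\,a\,h\,(1-|z|^2)\,dm,\qquad h\in A_0,\ g\in A_2 .$$
\end{definition}

The Cauchy--Schwarz inequality gives $\|T_a\|\leq\|a\|_\infty$. We use two different weights so that elements of the kernel lie in the unweighted space $A_0$. This will make the energy of our trial form finite.

We recall the classical theory on the Hardy space $H^2(\T)$ of the unit circle. The Toeplitz operators $S_b$ with symbols $b\in C(\T)$ generate an extension
$$0\to\K\to\mathcal T\to C(\T)\to0$$
by the compact operators. If $b$ has no zeros, then $S_b$ is Fredholm and $\Ind S_b=-\Wind(b)$ \cite[Ch.~7]{Dou}.

\begin{proposition}\label{prop:index}
If $a\in C(\overline\D)$ has no zeros on $\T$, then $T_a$ is Fredholm and
$$\Ind T_a=-\Wind(a|_\T).$$
\end{proposition}

\begin{proof}
The spaces $A_0$ and $A_2$ have the orthonormal bases
$$e_n=\sqrt{n+1}\,z^n,\qquad e_n'=\sqrt{\tfrac12(n+1)(n+2)(n+3)}\,z^n,\qquad n\geq0 .$$
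Identify both spaces with $H^2(\T)$ by sending these bases to $(z^n)_{n\geq0}$. We claim that
\begin{equation}\label{eq:modcompact}
\sqrt2\,T_a-S_{a|_\T}\in\K\qquad\text{for all }a\in C(\overline\D).
\end{equation}
The left-hand side is linear and norm-continuous in $a$. By the Stone--Weierstrass theorem it suffices to consider $a=z^p\bar z^q$. Put $l=n+p-q$. If $l<0$, then $T_ae_n=0$. Otherwise $T_ae_n=c_ne'_l$, where
$$c_n=\frac{\sqrt{\frac12(n+1)(l+1)(l+2)(l+3)}}{(n+p+1)(n+p+2)}\ \longrightarrow\ \frac1{\sqrt2}\qquad(n\to\infty).$$
So the operator in \eqref{eq:modcompact} is a weighted shift whose weights tend to zero, and it is compact. The assertion follows from the index formula for $S_{a|_\T}$.
\end{proof}

\subsection{The weighted estimate}

The next lemma is the one-dimensional case of H\"ormander's estimate \cite{Hor}. We include its short proof.

\begin{lemma}\label{lem:hormander}
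Let $\Phi\in C^\infty(\D)$ be real with $\partial\db\Phi>0$. Let $u\in C^\infty(\D)\cap L^2(\D,e^{-\Phi})$ be orthogonal to all holomorphic functions in $L^2(\D,e^{-\Phi})$. Then
$$\int_\D|u|^2e^{-\Phi}\leq\int_\D\frac{|\db u|^2}{\partial\db\Phi}\,e^{-\Phi}.$$
\end{lemma}

\begin{proof}
Norms and inner products are those of $L^2(\D,e^{-\Phi})$. The formal adjoint of $\db$ is $D=-\partial+\partial\Phi$, and $[\db,D]=\partial\db\Phi$. For $\eta\in C_c^\infty(\D)$ this gives
$$\|D\eta\|^2=\|\db\eta\|^2+\int(\partial\db\Phi)|\eta|^2e^{-\Phi}.$$
Let $C^2$ be the right-hand side of the asserted inequality, which we may assume finite. Then
$$|\langle D\eta,u\rangle|=|\langle\eta,\db u\rangle|\leq C\|D\eta\|.$$
By Weyl's lemma, the orthogonal complement of $DC_c^\infty(\D)$ consists of the holomorphic functions. Hence $u$ lies in the closure of $DC_c^\infty(\D)$, and $\|u\|\leq C$.
\end{proof}

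\subsection{The lowest eigenvalue on one-forms}

\begin{theorem}\label{th:oneforms}
Let $\Omega$ be a Riemannian disc with $K\leq-\kappa\leq0$. For every non-empty simply connected domain $U\subset\Omega$,
$$\nu(U)\leq\frac{\lambda_1(U)^2}{\lambda_1(U)+\kappa}.$$
\end{theorem}

\begin{proof}
\emph{Step 1: Reduction to the unit disc.} Let $F:\D\to U$ be a Riemann map and put $U_r=F(r\D)$ for $r<1$. Every compact subset of $U$ lies in some $U_r$, so $\lambda_1(U_r)\to\lambda_1(U)$ as $r\to1$. Also $\nu(U)\leq\nu(U_r)$. By Lemma~\ref{lem:basic}(ii) we may therefore assume that $U=\D$, with $\rho$ smooth and positive on $\overline\D$ and $K\leq-\kappa$.

Write $\lambda=\lambda_1(\D)$, and let $\phi>0$ solve $-\Delta\phi=\lambda\rho\phi$ with $\phi|_\T=0$. It is smooth on $\overline\D$. By Hopf's lemma,
$$b=\frac{\phi}{1-|z|^2}$$
extends to a continuous and strictly positive function on $\overline\D$. On $\T$ one has $\partial\phi=-b\,\bar z$.

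\emph{Step 2: The holomorphic factor.} The symbol $a=b\,\rho^{-1}\partial\phi$ is continuous on $\overline\D$. On $\T$ it equals $-b^2\rho^{-1}\bar z$, so its winding number is $-1$. Proposition~\ref{prop:index} gives $\Ind T_a=1$. Hence there is a non-zero $h\in A_0$ with $T_ah=0$, that is,
\begin{equation}\label{eq:orth}
\int_\D\bar g\,h\,\frac{\phi\,\partial\phi}{\rho}=0\qquad\text{for all }g\in A_2 .
\end{equation}

\emph{Step 3: The estimate.} Define
$$\Phi=\log\rho-2\log\phi,\qquad u=h\,\partial\log\phi,\qquad t=\frac{|\nabla\phi|^2}{\rho\,\phi^2}.$$
The weight $e^{-\Phi}=\phi^2/\rho$ is comparable to $(1-|z|^2)^2$. The holomorphic functions in $L^2(\D,e^{-\Phi})$ are thus exactly the elements of $A_2$. Moreover $|u|^2e^{-\Phi}=|h|^2|\nabla\phi|^2/(4\rho)$ is integrable, because $h\in A_0$. So \eqref{eq:orth} says that $u$ satisfies the orthogonality hypothesis of Lemma~\ref{lem:hormander}.

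The eigenvalue equation gives $\partial\db\log\phi=-\frac14\rho(\lambda+t)$. Together with \eqref{eq:curv} this yields
$$|u|^2=\tfrac14\rho\,t\,|h|^2,\qquad \db u=-\tfrac14\rho(\lambda+t)h,\qquad \partial\db\Phi=\tfrac12\rho(\lambda+t-K)>0 .$$
Let $d\sigma=|h|^2\phi^2\,dx\,dy$. Then $0<\sigma(\D)<\infty$ and $\int t\,d\sigma<\infty$. Lemma~\ref{lem:hormander} becomes
\begin{equation}\label{eq:key}
2\int t\,d\sigma\leq\int\frac{(\lambda+t)^2}{\lambda+t-K}\,d\sigma .
\end{equation}
Since $K\leq-\kappa$ and $t\geq0$,
$$\frac{(\lambda+t)^2}{\lambda+t-K}\leq\frac{(\lambda+t)^2}{\lambda+t+\kappa}=t+\lambda-\kappa+\frac{\kappa^2}{\lambda+t+\kappa}\leq t+\frac{\lambda^2}{\lambda+\kappa}.$$
Inserting this in \eqref{eq:key} and subtracting the finite quantity $\int t\,d\sigma$, we obtain
\begin{equation}\label{eq:final}
\int t\,d\sigma\leq\frac{\lambda^2}{\lambda+\kappa}\,\sigma(\D).
\end{equation}

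\emph{Step 4: The trial form.} For $r<1$ put $h_r(z)=h(rz)$ and $X_r=\phi h_r\in H^1_0(\D;\C)$. Then $\db X_r=h_r\db\phi$. As $r\to1$ we have $h_r\to h$ in $A_0$, and therefore
$$E(X_r)=\int\rho^{-1}|\nabla\phi|^2|h_r|^2\longrightarrow\int t\,d\sigma,\qquad\|X_r\|^2\longrightarrow\sigma(\D).$$
Now \eqref{eq:final} gives $\nu(\D)\leq\lambda^2/(\lambda+\kappa)$.
\end{proof}

\begin{remark}
If $\rho$ is constant, then $E(X)=\rho^{-1}\int|\nabla X|^2$ and $\nu(U)=\lambda_1(U)$. So the theorem is sharp for $\kappa=0$. In that case $h=1$ solves \eqref{eq:orth}, and $\phi h$ is the trial field used in the plane. The index shows that a solution of \eqref{eq:orth} persists for every $\rho$. The sign of the curvature enters only in Step 3.
\end{remark}

\section{Applications to Neumann eigenvalues}

\subsection{Payne's relation}

\begin{theorem}\label{th:main}
Let $\Omega$ be a Riemannian disc with $K\leq-\kappa\leq0$. Then
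$$\mu_3<\nu(\Omega)\leq\frac{\lambda_1^2}{\lambda_1+\kappa}.$$
\end{theorem}

\begin{proof}
The second inequality is Theorem~\ref{th:oneforms}. In particular $\tau:=\nu(\Omega)\leq\lambda_1$. Let $X_0$ be a minimizer and consider $\mathcal X=\C X_0$ as a real vector space of dimension two. By \eqref{eq:split},
\begin{equation}\label{eq:zero}
q_N^\tau(f_X)+q_D^\tau(\psi_X)=0\qquad\text{for all }X\in\mathcal X .
\end{equation}

Since $\tau\leq\lambda_1$, the form $q_D^\tau$ is non-negative and can vanish only on multiples of the ground state $\phi$ of $\Omega$. We have $\langle1,L_D\phi\rangle_\rho>0$. By Proposition~\ref{prop:split}(i), $\psi_X$ is therefore never a non-zero multiple of $\phi$. Consequently
\begin{equation}\label{eq:strict}
q_D^\tau(\psi_X)>0\qquad\text{whenever }\psi_X\neq0 .
\end{equation}

Suppose that $\psi_X=0$ for some $X\in\mathcal X$. Then $f_{iX}=0$ by Proposition~\ref{prop:split}(ii). Applying \eqref{eq:zero} and \eqref{eq:strict} to $iX$ gives $\psi_{iX}=0$, and so $X=0$.

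Thus $q_N^\tau(f_X)=-q_D^\tau(\psi_X)<0$ for every non-zero $X\in\mathcal X$. The functions $f_X$ form a two-dimensional space on which $q_N^\tau$ is negative definite. Lemma~\ref{lem:count} gives $\mu_3<\tau$.
\end{proof}

\subsection{Partitions and higher eigenvalues}

\begin{theorem}\label{th:partition}
Let $\Omega$ be a Riemannian disc with $K\leq-\kappa\leq0$. Suppose that it contains $n\geq1$ pairwise disjoint simply connected domains $U_j$ with $\lambda_1(U_j)\leq\lambda$. Put $\tau=\lambda^2/(\lambda+\kappa)$. Then
$$\#\{j:\mu_j\leq\tau\}+\#\{j:\lambda_j<\tau\}\geq2n+1 .$$
\end{theorem}

\begin{proof}
The function $\lambda\mapsto\lambda^2/(\lambda+\kappa)$ is increasing, so Theorem~\ref{th:oneforms} gives $\nu(U_j)\leq\tau$. Extend minimizers for the $\nu(U_j)$ by zero. Their complex span is a subspace of $H^1_0(\Omega;\C)$ of real dimension $2n$, on which $E(X)\leq\tau\|X\|^2$.

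Let $p=\#\{j:\lambda_j<\tau\}$. We may assume $p<2n$. Require $\psi_X$ to be orthogonal to the first $p$ Dirichlet eigenfunctions. This defines a real subspace $\mathcal X$ of dimension at least $2n-p$. On it $q_D^\tau(\psi_X)\geq0$, and hence $q_N^\tau(f_X)\leq0$ by \eqref{eq:split}.

It remains to show that $X\mapsto f_X$ is injective on $\mathcal X$. If $f_X=0$, then \eqref{eq:split} forces $q_D^\tau(\psi_X)=0$, so $L_D\psi_X=\tau\psi_X$. Moreover, both $\psi_X$ and $\nabla^\perp\psi_X=v$ belong to $H^1_0$. The extension of $\psi_X$ by zero is then a compactly supported function in $H^2(\C)$ satisfying $|\Delta\psi_X|\leq C|\psi_X|$. It vanishes by Carleman's unique continuation theorem \cite{Car}, and so $X=0$.

Lemma~\ref{lem:count} now gives $\mu_{2n-p+1}\leq\tau$.
\end{proof}

\begin{corollary}\label{cor:nodal}
Let $\Omega$ be a Riemannian disc with $K\leq0$. If an eigenfunction for $\lambda_k$ has $k$ simply connected nodal domains, then $\mu_{k+2}\leq\lambda_k$. In particular, $\mu_4\leq\lambda_2$ holds if some second Dirichlet eigenfunction has no nodal domain that is relatively compact in $\Omega$.
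\end{corollary}

\begin{proof}
Each nodal domain has first Dirichlet eigenvalue $\lambda_k$. Apply Theorem~\ref{th:partition} with $n=k$, $\kappa=0$ and $\lambda=\lambda_k$. At most $k-1$ Dirichlet eigenvalues lie strictly below $\lambda_k$, which gives the first claim.

A second eigenfunction $w$ has exactly two nodal domains. Suppose that one of them, say $\{w>0\}$, is not simply connected. Then it contains a Jordan curve enclosing a point where $w\leq0$. The enclosed region lies in $\Omega$, and by the strong maximum principle $w$ takes negative values there. The connected set $\{w<0\}$ therefore lies inside the curve and is relatively compact in $\Omega$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Minimal discs and inhomogeneous membranes}

By the Gauss equation, a minimal surface in a manifold of sectional curvature at most $-\kappa$ has $K\leq-\kappa$. Thus every compact immersed minimal disc in $\R^n$, or in any Cartan--Hadamard manifold, satisfies Payne's relation. In hyperbolic space of curvature $-1$ it satisfies $\mu_3<\lambda_1^2/(\lambda_1+1)$.

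By \eqref{eq:curv}, the condition $K\leq0$ means that $\log\rho$ is subharmonic. Theorem~\ref{th:main} therefore also applies to simply connected membranes $-\Delta u=\lambda\rho u$ with smooth positive log-subharmonic density, the class studied in \cite{Ban}.

\subsection{Compactly supported curvature}\label{ssec:bump}

Let $\Omega$ be a smooth Riemannian disc whose curvature is non-positive, not identically zero, and supported in a compact subset of $\Omega$. Suppose that $e$ is a smooth unit vector field on $\overline\Omega$ satisfying \eqref{eq:frame}, where $\nabla$ denotes the Levi-Civita connection. Its connection form $\omega=\langle\nabla e,e^\perp\rangle$ obeys $|\omega|=|\nabla e|$ and $d\omega=-K\,dA$. By \eqref{eq:frame}, $\omega$ vanishes near the boundary. Stokes' theorem then gives $\int K\,dA=0$, a contradiction.

So the pointwise condition already fails for an arbitrarily small bump of negative curvature. Theorem~\ref{th:main} applies to all such discs.

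\subsection{Necessity of the assumptions}

The shift by two is optimal. On the flat unit disc, $\mu_2=\mu_3\approx3.39$, $\lambda_1\approx5.78$ and $\mu_4\approx9.33$.

The curvature assumption cannot be omitted. On the unit hemisphere $\mu_3=\lambda_1=2$. For spherical caps exhausting the sphere, $\lambda_1\to0$ while $\mu_2\to2$.

Simple connectivity cannot be omitted either. On the flat cylinder $(0,\pi)\times(\R/\ell\mathbb Z)$ with $\ell<\pi$, one has $\mu_2=\lambda_1=1$ and $\mu_3=4$. This cylinder does not embed isometrically in a Cartan--Hadamard surface. We do not know whether Payne's relation holds for all multiply connected domains in such surfaces.

\subsection{Higher eigenvalues on one-forms}

Let $\nu_1\leq\nu_2\leq\dots$ be the eigenvalues of the form $E$ on $H^1_0(\Omega;\C)$, counted with complex multiplicity. If $K\leq0$ implied $\nu_k\leq\lambda_k$, the proof of Theorem~\ref{th:partition} would give $\mu_{k+2}\leq\lambda_k$ for all $k$. This implication is false for $k=3$.

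Take $\Omega=\D$ and $\rho=e^{\varepsilon s}$, where $s$ is smooth, radial and subharmonic. Let $j$ be the first positive zero of the Bessel function $J_1$. At $\varepsilon=0$ one has $\nu_2=\nu_3=\lambda_2=\lambda_3=j^2$. This eigenvalue is simple in each of the angular sectors $e^{\pm i\theta}$, and these sectors are preserved for all $\varepsilon$. Let $\nu(\varepsilon)$ and $\lambda(\varepsilon)$ be the two branches in the sector $e^{-i\theta}$. Then $\nu_3\geq\nu(\varepsilon)$ and $\lambda_3=\lambda(\varepsilon)$ for small $\varepsilon$.

For $X=e^{-i\theta}J_1(jr)$ one has $2\db X=jJ_0(jr)$. Put
$$c=\int_0^1J_0(jr)^2\,r\,dr=\int_0^1J_1(jr)^2\,r\,dr .$$
First-order perturbation theory and two integrations by parts give
\begin{align*}
\nu'(0)-\lambda'(0)&=\frac{j^2}{c}\int_0^1s(r)\big(J_1(jr)^2-J_0(jr)^2\big)\,r\,dr\\
&=\frac1{2c}\int_0^1\Delta s\,\big(J_0(jr)^2-J_0(j)^2\big)\,r\,dr .
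\end{align*}
This is positive if $\Delta s\geq0$ is non-zero and supported near the origin. For such $s$ and small $\varepsilon>0$ we have $K\leq0$ and $\nu_3>\lambda_3$.

This is not a counterexample to $\mu_{k+2}\leq\lambda_k$. It shows that a proof for all $k$ would need more than one-forms vanishing on the boundary.

\end{document}
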